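\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\Exp}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\pf}{\noindent\textbf{Proof.}\ }
\newcommand{\done}[1]{\hfill$\Box$\ (#1)\bigskip}

\begin{document}

\title{Optimal Networks for Social Learning in Random Order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bayesian agents in an undirected network act once each, in uniformly random order. Each tries to match an unknown state, using a private signal of bounded strength and the actions of her earlier neighbors. Networks are known in which the fraction of mistakes tends to zero, but their guarantees leave polynomially many of the $n$ agents wrong. We ask how few mistakes a network can achieve.

When agents see the order in which their own neighbors acted, we determine the answer up to a constant factor at every edge density. With average degree at most $d$, the optimal expected number of mistakes is $\Theta(n/d+\log n)$. The upper bound holds in every equilibrium, and the lower bound holds even if a planner dictates the strategies. When agents have no timing information, we obtain $O(n/d+\log^2 n)$ mistakes. This is optimal for $d\le n/\log^2 n$, and within a logarithmic factor of optimal otherwise.
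\end{abstract}

\section{Introduction}

People who see the choices of others often copy them, and a copied choice reveals nothing new. If everyone observes everyone, a few misleading early signals can leave an arbitrarily large population in error~\cite{banerjee,bhw}. Limiting observation can help. If the order of moves is fixed in advance, a designer can isolate the first agents and let the others pool their actions~\cite{sgroi,adlo}.

The design problem is harder when observation is mutual and the order of moves is random. An agent who is meant to pool the actions of many others may happen to move first, and then they copy her instead. Bahar, Arieli, Smorodinsky and Tennenholtz~\cite{bast} showed that there are nevertheless networks in which all but a vanishing fraction of agents act correctly. Their work and its successors~\cite{ass,lclg} leave the quantitative question open: how well can the best network do, and how many links does it need? The estimates for the ``celebrity'' network of~\cite{bast} balance at about $\sqrt n$ mistakes among $n$ agents (see Section~\ref{sec:examples}), and we know of no better guarantee in the literature.

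Our \emph{first} set of results answers this question when each agent sees the order in which her earlier neighbors acted. Theorem~\ref{thm:ordered} constructs networks of average degree at most $d$ in which every equilibrium has
\[
O(n/d+\log n)
\]
mistakes in expectation. Theorem~\ref{thm:lower} shows that no network of that density does better, whatever strategies are used. Thus the best network makes $\Theta(\log n)$ mistakes, and average degree of order $n/\log n$ is necessary and sufficient for this. The construction has $O(\log\log n)$ layers, each of which squares the error bound of the previous one. We never solve for an equilibrium. We only compare each agent's action with a simple deviation.

Our \emph{second} result concerns agents who see which neighbors have acted, but not in what order. Theorem~\ref{thm:unordered} gives networks with $O(n/d+\log^2 n)$ mistakes in every equilibrium. This matches the lower bound for all $d\le n/\log^2 n$. For denser networks in this model our bounds do not match: the optimum lies between order $\log n$ and order $\log^2 n$.

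\medskip
\noindent\textbf{Related Literature.}
The herding model is due to Banerjee~\cite{banerjee} and to Bikhchandani, Hirshleifer and Welch~\cite{bhw}. Smith and S{\o}rensen~\cite{ss} identified the role of bounded signals. We use two standard ideas: isolated ``guinea pigs'' as a source of independent information, as in Sgroi~\cite{sgroi}, and bounding an agent's error by that of an imitation strategy, as in Acemoglu, Dahleh, Lobel and Ozdaglar~\cite{adlo}.

The closest work is on random orders. The committees in our constructions build on the celebrity network of~\cite{bast}. Arieli, Sandomirskiy and Smorodinsky~\cite{ass} use expanders to obtain learning in networks that are symmetric and robust to the removal of agents; we do not seek these properties. Lu, Chong, Lu and Gao~\cite{lclg} show that bounded average degree rules out learning in random order, and the term $n/d$ in our lower bound is that observation. The term $\log n$ comes from an argument of the kind used in sequential testing~\cite{wald}. Peres, R\'acz, Sly and Stuhl~\cite{prss} found a corresponding optimal error of order $1/t$ for the $t$-th agent when some agents are made to reveal their signals. Our main contribution is the upper bounds.

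\section{Model}

\subsection{States, Signals, and Arrivals}

There are $n$ agents, located at the vertices of a commonly known undirected graph $G$. The state $\theta$ is uniform on $\{0,1\}$. Given $\theta$, the agents receive independent signals with law $\mu_\theta$. We assume that the likelihood ratio $L=d\mu_1/d\mu_0$ lies in $[1/\Lambda,\Lambda]$ for some finite $\Lambda$, and that $L\ne1$ almost surely. Put
\[
\beta=\mu_1(L>1)-\mu_0(L>1)>0 .
\]
The usual example is a binary signal that equals $\theta$ with probability $p\in(1/2,1)$. All implicit constants depend only on $\beta$ and $\Lambda$.

Each agent $v$ has an arrival time $t_v$. These times are uniform on $[0,1]$, and independent of each other, the state and the signals. On arrival, $v$ chooses an action $a_v\in\{0,1\}$. She observes her signal, the set of neighbors who arrived earlier, and the action of each of them.

She may also observe \emph{timing information}, which is any fixed measurable function of the vector of arrival times. We say that observations are \emph{ordered} if every agent's timing information determines the relative order of her earlier neighbors. This includes the case in which the entire order is public. At the other extreme, agents may have no timing information at all.

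\subsection{Payoffs and Equilibrium}

A strategy maps an agent's observation to a possibly random action. Agent $v$ \emph{errs} if $a_v\ne\theta$. A strategy profile is an \emph{equilibrium} if each agent minimizes her probability of erring, given the strategies of the others.\footnote{If signals and timing information take finitely many values, the game is finite and so has an equilibrium. Our upper bounds hold for all equilibria.} We measure a network and a profile by the expected number of mistakes,
\[
M=\sum_v\Prob[a_v\ne\theta].
\]

An agent who arrives before all her neighbors is a \emph{pioneer}. Her signal is her only evidence about $\theta$, so in equilibrium she almost surely plays $1$ exactly when $L>1$.

\subsection{Two Consequences of Equilibrium}

A \emph{guess} of $v$ is a $\{0,1\}$-valued function of her observation.

\begin{lemma}\label{lem:deviation}
Let $g$ be a guess of $v$, and let $E$ be an event determined by her observation. In any equilibrium,
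\[
\Prob[E,\ a_v\ne\theta]\le\Prob[E,\ g\ne\theta].
\]
\end{lemma}

\pf The strategy of $v$ does not affect the actions of earlier agents, so it does not affect her observation. If the inequality failed, she would gain by playing $g$ on $E$ and keeping her strategy elsewhere.
\done{Lemma~\ref{lem:deviation}}

\begin{lemma}\label{lem:reading}
Let the event $E$ and the set of agents $W$ be functions of the arrival times that $v$ can determine from her observation. Suppose that on $E$, the set $W$ consists of at least $N$ pioneers, all neighbors of $v$. In any equilibrium,
\[
\Prob[E,\ a_v\ne\theta]\le e^{-\beta^2N/2}\,\Prob[E].
\]
\end{lemma}

\pf Condition on $\theta$ and on arrival times in $E$. The actions in $W$ are then independent Bernoulli variables with mean $x_\theta=\mu_\theta(L>1)$, and $v$ sees all of them. Let her guess $1$ when their average exceeds $(x_0+x_1)/2$. Since $x_1-x_0=\beta$, Hoeffding's inequality bounds the error of this guess by $e^{-\beta^2N/2}$. Now apply Lemma~\ref{lem:deviation}.
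\done{Lemma~\ref{lem:reading}}

\section{Motivating Examples}\label{sec:examples}

This section is informal, and the proofs do not rely on it.

\medskip
\noindent\textbf{Celebrities.} Join each of $k$ celebrities to all of the $n-k$ other agents. About $n/k$ of these others arrive before the first celebrity, and a constant fraction of them err. Usually the first celebrity learns the state from them, and later agents can copy her. However, with probability about $k/n$ she is among the first few arrivals, and then she may mislead everyone. The two costs, $n/k$ and $n\cdot k/n$, balance at $\sqrt n$.

\medskip
\noindent\textbf{Guards.} For a celebrity to be reliable, she must typically arrive long after the first few pioneers. The pioneers who accumulate during that wait are mostly wasted. We will stop this accumulation by linking potential pioneers to \emph{guards}, who arrive sooner than the celebrities and already have a fairly good estimate from an earlier layer. A celebrity who sees the order of moves can still identify the pioneers much later.

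\medskip
\noindent\textbf{Replication.} Next, use many groups of celebrities, each with its own pioneers. Their actions may be strongly correlated in equilibrium, but their arrival times are independent. So it is very unlikely that every group starts too early, and one good group will suffice.

\section{Results: Ordered Observations}

\subsection{Upper Bound}

\begin{theorem}\label{thm:ordered}
For all $n\ge2$ and $1\le d\le n$, there is a graph on $n$ vertices with average degree at most $d$ in which, under ordered observations, every equilibrium has
\[
M=O(n/d+\log n).
\]
\end{theorem}

\pf For $d<2$ the empty graph suffices. Otherwise let $D=\lfloor d/2\rfloor$, and call $D$ of the agents \emph{hubs}. The hubs form a clique, and every edge of the graph will have a hub as an endpoint. Hence there are at most $nD$ edges, and the average degree is at most $d$.

The $k$-th hub to arrive has \emph{rank} $k$. Each hub observes her own rank. Let $T_k$ be the arrival time of the hub of rank $k$, and let $e_k$ be the probability that she errs. Applying Lemma~\ref{lem:deviation} to each hub on the event that her rank is $k$, and summing, shows that $e_k$ is at most the error probability of any guess available to the hub of rank $k$.

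The proof has two steps. Lemma~\ref{lem:relay} bounds $M$ in terms of the degrees and the numbers $e_k$. We then choose the remaining edges so that $e_k$ decays quickly (Lemma~\ref{lem:ordered}).

\begin{lemma}\label{lem:relay}
Suppose that each non-hub $v$ is adjacent to exactly $m_v\ge1$ hubs. For any timing information and any equilibrium,
\[
M\le 8\sum_{v\ \mathrm{not\ a\ hub}}\frac1{m_v}+\frac{7n}{D}\sum_{k=1}^D k\sqrt{e_k}.
\]
\end{lemma}

\pf Let a non-hub $v$ guess the majority action of her earlier hub neighbors, breaking ties arbitrarily. Let $J$ be the number of these neighbors. If the guess is wrong, then one of the following holds:
\begin{enumerate}
\item[(i)] at least $J/2$ of them arrived before $t_v/4$ (this includes $J=0$);
\item[(ii)] some hub $h$ with $t_v\le4t_h$ errs.
\end{enumerate}
The variable $J$ is uniform on $\{0,\dots,m_v\}$. Given $t_v$ and $J=j$, the $j$ earlier times are independent and uniform on $[0,t_v]$. A binomial variable with parameters $j$ and $1/4$ is at least $j/2$ with probability at most $(\sqrt3/2)^j$. So (i) has probability at most
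\[
\frac1{m_v+1}\sum_{j\ge0}(\sqrt3/2)^j\le\frac8{m_v}.
\]

For (ii), let $X_k$ be the number of non-hubs who arrive by time $4T_k$. Given $T_k$, it is binomial with mean at most $4nT_k$. Since $\Exp[T_k]\le k/D$ and $\Exp[T_k^2]\le2k^2/D^2$,
\[
\Exp[X_k^2]\le32(nk/D)^2+4nk/D\le36(nk/D)^2 .
\]
By Cauchy--Schwarz, the expected number of non-hubs satisfying (ii) is at most
\[
\sum_k\Exp\bigl[X_k\,\mathbf 1\{\text{the hub of rank $k$ errs}\}\bigr]\le\frac{6n}{D}\sum_k k\sqrt{e_k}.
\]
By Lemma~\ref{lem:deviation}, these two estimates bound the mistakes of the non-hubs. The hubs contribute $\sum_k e_k\le(n/D)\sum_k k\sqrt{e_k}$.
\done{Lemma~\ref{lem:relay}}

\noindent\textbf{Layers.} Fix a large constant $A$, depending on $\beta$, and then a large integer $q_0$, depending on $A$ and $\beta$. The layers are indexed by
\[
\mathcal Q=\{q_0,\ q_0^2,\ q_0^4,\ q_0^8,\dots\}\cap[1,D^{1/4}],
\]
which may be empty. For $q\in\mathcal Q$, write $\ell=\ell(q)=\lceil A\ln q\rceil$. For large $q_0$,
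\begin{equation}\label{eq:space}
\sum_{q\in\mathcal Q}200\,\ell(q)^2/q\le1 .
\end{equation}
Since $\ln q$ doubles from one layer to the next,
\begin{equation}\label{eq:cost}
\sum_{q\in\mathcal Q}\ell(q)=O(\log n),\qquad\sum_{q\in\mathcal Q}\ell(q)^2=O(\log^2n).
\end{equation}
Our goal is to arrange that
\begin{equation}\label{eq:goal}
e_k\le k^{-6}\quad\text{for every $q\in\mathcal Q$ and every rank $k$ with $q^4\le k<q^8$.}
\end{equation}
These ranges cover all ranks $k\ge q_0^4$. Thus \eqref{eq:goal} implies $\sum_k k\sqrt{e_k}\le q_0^8+\sum_k k^{-2}=O(1)$.

\medskip
\noindent\textbf{The network.} Layer $q$ consists of $100$ \emph{committees}. A committee has $\lfloor D/q^2\rfloor$ hubs called \emph{readers}, and $\ell$ \emph{blocks}. A block has $\lfloor D/q\rfloor$ hubs called \emph{guards}, and $\lfloor D/q\rfloor$ non-hubs called \emph{sensors}. All these sets are disjoint, within and across layers. By \eqref{eq:space}, they use at most $D$ hubs and at most $D\le n-D$ non-hubs.

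A sensor is adjacent to the guards of her block and the readers of her committee, and to nobody else. Every remaining non-hub is adjacent to all the hubs.

\begin{lemma}\label{lem:ordered}
In this network, under ordered observations, every equilibrium has $e_k\le q^{-48}$ for all $q\in\mathcal Q$ and all ranks $k\ge q^4$.
\end{lemma}

\pf We consider only layer $q$. The \emph{leader} of a committee is its first reader to arrive. Call a block \emph{useful} if its first member to arrive is a sensor, and she arrives before the leader of the committee. Such a sensor is a pioneer.

A reader is adjacent to all other members of her committee, and she sees the order of those who preceded her. So she knows whether she is the leader. If she is, she also knows which blocks are useful and who arrived first in each.

Let $\sigma=q^{3/2}/D$. We bound the probabilities of four bad events.
\begin{enumerate}
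\item \emph{All $100$ leaders arrive before $\sigma$.} A given leader does so with probability at most $\sigma D/q^2=q^{-1/2}$. The committees are disjoint, so this event has probability at most $q^{-50}$.

\item \emph{Some leader has rank at least $q^4$.} The readers of a committee make up at least a fraction $1/(2q^2)$ of the hubs. So the probability is at most $100(1-1/(2q^2))^{q^4-1}\le100e^{-q}$.

\item \emph{Some committee has fewer than $\ell/4$ blocks whose first member is a sensor arriving before $\sigma$.} Blocks have this property independently, each with probability
\[
\tfrac12\bigl(1-(1-\sigma)^{2\lfloor D/q\rfloor}\bigr)\ge\tfrac12\bigl(1-e^{-\sqrt q}\bigr)\ge\tfrac38 .
\]
By Hoeffding's inequality, the event has probability at most $100e^{-\ell/32}$.

\item \emph{Some leader has at least $\ell/4$ useful blocks and errs.} Apply Lemma~\ref{lem:reading} to each reader, with $E$ the event that she is such a leader and $W$ the set of first members of the useful blocks. Within a committee these events $E$ are disjoint. So the probability is at most $100e^{-\beta^2\ell/8}$.
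\end{enumerate}
For large $A$ and $q_0$, the four bounds sum to at most $q^{-48}$.

The hub of rank $k$ sees the order of all earlier hubs, so she can identify the leaders among them. Let her guess the action of the most recent one, or guess arbitrarily if there is none. Suppose that no bad event occurs. Then all $100$ leaders precede her, and the last of them arrived after $\sigma$. That leader has at least $\ell/4$ useful blocks, and therefore acts correctly. Hence the guess is correct.
\done{Lemma~\ref{lem:ordered}}

Lemma~\ref{lem:ordered} gives \eqref{eq:goal}, so the second term in Lemma~\ref{lem:relay} is $O(n/D)$. In the sum $\sum_v1/m_v$, the sensors of each block contribute exactly $1$, and the non-hubs who are not sensors contribute at most $n/D$ in total. By \eqref{eq:cost},
\[
M=O\Bigl(n/D+\sum_{q\in\mathcal Q}\ell(q)\Bigr)=O(n/d+\log n).
\]
\done{Theorem~\ref{thm:ordered}}

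\subsection{Lower Bound}

The matching lower bound does not use incentives. An action can carry information about the state only at a proportional risk of being wrong, and a society with few mistakes must gather order $\log n$ units of information.

\begin{theorem}\label{thm:lower}
For every graph on $n$ vertices with average degree at most $d$, any timing information, and every strategy profile,
\[
M\ge\max\left\{\frac{n}{(1+\Lambda)(d+1)},\ \frac{\ln n}{4+4(\Lambda-1)^2}\right\}.
\]
\end{theorem}

\pf Agent $v$ is a pioneer with probability $1/(\deg v+1)$. In that case both states have posterior probability at least $1/(1+\Lambda)$, so she errs with at least that probability. Summing over $v$ and using convexity gives the first bound.

For the second, let $P_\theta$ be the law of the arrival times and all the actions in state $\theta$. We bound the Kullback--Leibler divergence $\mathrm{KL}(P_1\|P_0)$ by the chain rule, revealing first the times and then the actions in order of arrival. The times contribute nothing.

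Given the times and the earlier actions, the next agent plays $1$ with probability $y_\theta=\int\phi\,d\mu_\theta$, where $\phi$ takes values in $[0,1]$ and does not depend on $\theta$. If $y_0\in\{0,1\}$, then $y_1=y_0$ and this step contributes nothing. Otherwise both $y_1/y_0$ and $(1-y_1)/(1-y_0)$ lie in $[1/\Lambda,\Lambda]$, so
\[
|y_1-y_0|\le(\Lambda-1)\min\{y_0,\ 1-y_0,\ 1-y_1\}.
\]
Bounding the divergence by the $\chi^2$ divergence, the step contributes at most
\[
\frac{(y_1-y_0)^2}{y_0(1-y_0)}\le2(\Lambda-1)^2(1-y_1).
\]
Here $1-y_1$ is the agent's conditional probability of erring in state $1$. The expected number of mistakes in state $1$ is at most $2M$, and so
\[
\mathrm{KL}(P_1\|P_0)\le4(\Lambda-1)^2M .
\]

The Bretagnolle--Huber inequality~\cite{bh} states that the two error probabilities of any test between $P_0$ and $P_1$ sum to at least $\frac12\exp(-\mathrm{KL}(P_1\|P_0))$. For the test that outputs the action of a uniformly random agent, this sum is $2M/n$. Therefore
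\[
n\le4M\,e^{4(\Lambda-1)^2M}\le e^{(4+4(\Lambda-1)^2)M}.
\]
\done{Theorem~\ref{thm:lower}}

Theorems~\ref{thm:ordered} and~\ref{thm:lower} together determine the trade-off between links and mistakes.

\begin{corollary}
Under ordered observations, the least expected number of mistakes achievable with average degree at most $d$ is $\Theta(n/d+\log n)$, for all $1\le d\le n$. This holds whether a network is judged by its worst equilibrium or by its best strategy profile.
\end{corollary}

\section{Results: Unordered Observations}

The proof of Lemma~\ref{lem:ordered} used the order of moves twice: leaders identified pioneers, and hubs identified leaders. Without timing information, a hub can still recognize a leader while that leader is the only reader of her committee to have arrived. We use this short window instead, at the cost of more committees.

\begin{theorem}\label{thm:unordered}
For all $n\ge2$ and $1\le d\le n$, there is a graph on $n$ vertices with average degree at most $d$ in which, with any timing information or none, every equilibrium has
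\[
M=O(n/d+\log^2n).
\]
\end{theorem}

\pf We may again assume $d\ge2$. We keep the clique of $D$ hubs, the set $\mathcal Q$ and the function $\ell$, increasing $A$ and $q_0$ if necessary.

Layer $q$ now has $\ell$ committees and no guards. A committee has $u=\lfloor D/q\rfloor$ readers, who are hubs, and $32\ell u$ sensors, who are not. All these sets are disjoint, which is possible by \eqref{eq:space}. A sensor is adjacent exactly to the readers of her committee, and every remaining non-hub is adjacent to all the hubs.

We first show that layer $q$ makes the hubs of rank about $q$ very reliable (Lemma~\ref{lem:window}). We then show that this reliability wears off only at a polynomial rate (Lemma~\ref{lem:persist}).

\begin{lemma}\label{lem:window}
In this network, every equilibrium has $e_k\le q^{-100}$ for all $q\in\mathcal Q$ and $q\le k\le4q$.
\end{lemma}

\pf We consider only layer $q$. As before, the leader of a committee is its first reader. She knows that she is the leader, since no other reader of the committee is among her earlier neighbors. Every sensor of the committee who precedes her is a pioneer.

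Put $\sigma=q/(8D)$ and $I=[q/(2D),\,8q/D]\subseteq[0,1/2]$. For a hub $h$, call a committee \emph{single} if it does not contain $h$ and exactly one of its readers precedes $h$. That reader is its leader, and $h$ can identify her. Let $h$ guess the majority action of the leaders of the single committees, breaking ties arbitrarily. Let $Z_h$ be the number of these leaders who arrived after $\sigma$, minus the number who arrived before $\sigma$.

Again there are four bad events.
\begin{enumerate}
\item \emph{$T_k\notin I$.} Then at least $q$ hubs arrive before $q/(2D)$, or fewer than $4q$ arrive by $8q/D$. These counts are binomial with means $q/2$ and $8q$. By the Chernoff bounds, the probability is at most $e^{-q/6}+e^{-q}$.

\item \emph{Some committee has fewer than $\ell$ sensors arriving before $\sigma$.} For each committee this count is binomial with mean $32\ell u\sigma\ge2\ell$. So the probability is at most $\ell e^{-\ell/4}$.

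\item \emph{Some leader is preceded by at least $\ell$ sensors of her committee and errs.} By Lemma~\ref{lem:reading}, summed over readers as before, the probability is at most $\ell e^{-\beta^2\ell/2}$.

\item \emph{Some hub $h$ has $t_h\in I$ and $Z_h\le0$.} Fix $h$ and condition on $t_h=t\in I$. Then $ut\in[1/4,8]$, so a committee not containing $h$ is single with probability
\[
ut(1-t)^{u-1}\ge ut\,e^{-2ut}\ge e^{-16}/4 .
\]
Given that it is single, its leader's time is uniform on $[0,t]$, and is below $\sigma$ with probability at most $1/4$. Thus $Z_h$ is a sum of at least $\ell-1$ independent variables in $[-1,1]$, each with mean at least $c=e^{-16}/8$. Hoeffding's inequality gives $\Prob[Z_h\le0\mid t_h=t]\le e^{-c^2(\ell-1)/2}$. Integrating over $t\in I$ and summing over the $D$ hubs bounds the probability by $8q\,e^{-c^2(\ell-1)/2}$.
\end{enumerate}
For large $A$ and $q_0$, the four bounds sum to at most $q^{-100}$. If no bad event occurs, every leader who arrives after $\sigma$ is correct, and the hub $h$ of rank $k$ has $Z_h>0$. Her guess is then correct.
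\done{Lemma~\ref{lem:window}}

\begin{lemma}\label{lem:persist}
Let $S_k=\sum_{j=q}^k e_j$. In any equilibrium, $S_k\le k^4S_{4q}$ for all ranks $k\ge4q$.
\end{lemma}

\pf For $k>4q$, let the hub of rank $k$ guess the majority action of all earlier hubs. If this guess is wrong, at least $(k-1)/2$ of them err. At least $(k-1)/2-(q-1)\ge k/4$ of those who err have rank $q$ or more. Markov's inequality gives $e_k\le4S_{k-1}/k$, and hence
\[
S_k\le\Bigl(1+\frac4k\Bigr)S_{k-1}\le\Bigl(\frac{k+1}{k}\Bigr)^4S_{k-1}.
\]
The product of these factors is $((k+1)/(4q+1))^4\le k^4$.
\done{Lemma~\ref{lem:persist}}

For $q^4\le k<q^8$, the two lemmas give
\[
k^6e_k\le k^{10}\cdot4q\cdot q^{-100}\le4q^{-19}\le1,
\]
which is \eqref{eq:goal}. In the sum $\sum_v1/m_v$, the sensors of layer $q$ contribute $32\ell(q)^2$, and the non-hubs who are not sensors contribute at most $n/D$. Lemma~\ref{lem:relay} and \eqref{eq:cost} now give $M=O(n/d+\log^2n)$.
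\done{Theorem~\ref{thm:unordered}}

Theorem~\ref{thm:lower} applies to any timing information, so we obtain:

\begin{corollary}
For $1\le d\le n/\log^2n$, with any timing information or none, the least expected number of mistakes achievable in equilibrium with average degree at most $d$ is $\Theta(n/d)$.
\end{corollary}

\section{Concluding Remarks}

When agents see the order in which their neighbors acted, a suitable network lets selfish agents learn within a constant factor as well as agents whose strategies are chosen by a planner. We have not tried to optimize the constants, and the best constant in front of $\log n$ is unknown.

Two further questions remain. The first is whether $O(\log n)$ mistakes are possible with no timing information. Our extra logarithm arises because each of order $\log n$ leaders needs order $\log n$ pioneers of her own. The second is whether our rates can be attained by networks in which all agents occupy symmetric positions, as in~\cite{ass}.

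\end{document}
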